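\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cubic approximation constants of extremal numbers]{An elementary determination of the cubic approximation constants of extremal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleischitz proved that every extremal number $\zeta$ satisfies
$w_{3}(\zeta)=2+\sqrt{5}$, $\lambda_{3}(\zeta)=1/\sqrt{5}$,
$\widehat{w}_{3}(\zeta)=3$ and $\widehat{\lambda}_{3}(\zeta)=1/3$.
His proof describes the combined graph of Schmidt and Summerer attached to $(\zeta,\zeta^{2},\zeta^{3})$.
We give a short direct proof. It starts from the same results of Roy in degrees one and two,
and it needs no successive minima and no transference inequality.
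\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J13, 11J82}

\vspace{4mm}

\section{Extremal numbers and their approximation constants} \label{intro}

Fix a transcendental real number $\zeta$ and an integer $n\geq 1$.
The height $H(R)$ of a real polynomial $R$ is the largest absolute value of its coefficients.
The constant $w_{n}(\zeta)$ is the supremum of those $\eta$ for which
\begin{equation} \label{eq:w}
H(R)\leq X, \qquad 0<|R(\zeta)|\leq X^{-\eta}
\end{equation}
can be solved in $R\in\mathbb{Z}[T]$ of degree at most $n$ for an unbounded set of $X\geq 1$.
The constant $\lambda_{n}(\zeta)$ is defined in the same way from the system
\begin{equation} \label{eq:lambda}
1\leq |x_{0}|\leq X, \qquad L(\underline{x}):=\max_{1\leq i\leq n}|x_{i}-\zeta^{i}x_{0}|\leq X^{-\eta},
\end{equation}
to be solved in $\underline{x}=(x_{0},\ldots,x_{n})\in\mathbb{Z}^{n+1}$.
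Asking for a solution for every large $X$ gives the uniform constants
$\widehat{w}_{n}(\zeta)$ and $\widehat{\lambda}_{n}(\zeta)$, see~\cite{buglau}.
The box principle yields
\begin{equation} \label{eq:dirichlet}
\widehat{w}_{n}(\zeta)\geq n, \qquad \widehat{\lambda}_{n}(\zeta)\geq \frac{1}{n}.
\end{equation}

Put $\nu=(1+\sqrt{5})/2$ and $\rho=\nu^{3}=2+\sqrt{5}$, and note that
\[
1+2\nu=\rho, \qquad 1+\frac{2}{\nu}=\sqrt{5}.
\]
Following Roy~\cite{royI}, a real number $\zeta$ that is neither rational nor quadratic is called
{\em extremal} if, for some constant $c_{0}$ and every $X\geq 1$, the system
\[
|x_{0}|\leq X, \qquad \max\{|x_{1}-\zeta x_{0}|,|x_{2}-\zeta^{2}x_{0}|\}\leq c_{0}X^{-1/\nu}
\]
has a non-zero integer solution. Davenport and Schmidt~\cite{davsh} had shown that no exponent
larger than $1/\nu$ can occur here. Roy proved that extremal numbers exist and are transcendental,
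and he described their approximation in degrees one and two. We need the following part of that description.
We write $a\asymp b$ for $a\ll b\ll a$. Implied constants depend only on $\zeta$,
and on $\epsilon$ in estimates that contain it.

\begin{theorem}[Roy] \label{roythm}
Let $\zeta$ be an extremal number. For every $\epsilon>0$,
all non-zero $A\in\mathbb{Z}[T]$ of degree at most one satisfy
\begin{equation} \label{eq:linear}
|A(\zeta)|\gg H(A)^{-1-\epsilon}.
\end{equation}
Furthermore there are quadratic polynomials $P_{1},P_{2},\ldots$, irreducible in $\mathbb{Z}[T]$,
whose heights $H_{k}=H(P_{k})$ increase strictly and which satisfy
\begin{equation} \label{eq:quadratic}
H_{k+1}\asymp H_{k}^{\nu}, \qquad |P_{k}(\zeta)|\asymp H_{k}^{-\rho}.
\end{equation}
\end{theorem}

The estimate \eqref{eq:linear} says that $w_{1}(\zeta)=1$, and is a weak form of~\cite[Theorem~1.3]{royI}.
For the polynomials see~\cite[Theorem~7.2]{roysmall} and~\cite[Proposition~8.1, Theorem~8.2]{royI};
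finitely many initial terms may have to be dropped.

In degree three, Roy and Zelo~\cite[Theorem~5.2]{royzelo} proved $|R(\zeta)|\gg H(R)^{-\rho}$,
and hence $w_{3}(\zeta)=\rho$, for the subclass of Markoff extremal numbers.
Schleischitz~\cite{schl} then found all four constants for every extremal number.
He combined Theorem~\ref{roythm} with the parametric geometry of numbers
of Schmidt and Summerer~\cite{ss}, and later treated Sturmian continued fractions by the same method~\cite{sturm}.
The lower bound for $\lambda_{3}(\zeta)$ is by now also a consequence of the inequality
$\lambda_{3}\geq (w_{2}-1)/(w_{2}+3)$ of Badziahin and Bugeaud~\cite[Theorem~3.1]{badbug}.
We know of no earlier proof of the complete result that avoids parametric geometry of numbers.

\section{The main result} \label{result}

We give a new proof of~\cite[Theorem~2.1]{schl}.

\begin{theorem}[Schleischitz] \label{main}
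Every extremal number $\zeta$ satisfies
\[
w_{3}(\zeta)=w_{2}(\zeta)=\rho, \qquad \lambda_{3}(\zeta)=\frac{1}{\sqrt{5}}, \qquad
\widehat{w}_{3}(\zeta)=3, \qquad \widehat{\lambda}_{3}(\zeta)=\frac{1}{3}.
\]
\end{theorem}

The proof in~\cite{schl} follows four successive minima through alternating rising and falling phases,
controls them by Minkowski's second theorem, and passes to simultaneous approximation by Mahler's duality.
This also yields the shape of the combined graph, which we do not address.
We instead test a single polynomial or vector against two consecutive polynomials $P_{k}$.
A polynomial either gives a non-zero integer determinant, or is $P_{k}$ times a polynomial to which \eqref{eq:linear} applies.
A vector always produces such a polynomial, by scalar products.
This gives one inequality for each problem (Lemmas~\ref{poly} and~\ref{vector}),
and each inequality bounds both the ordinary and the uniform constant.
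The cofactors of the determinant are the vectors that attain $\lambda_{3}(\zeta)$.

Several ingredients have been used before.
The basis \eqref{eq:basis} below and the products of $P_{k}$ with linear polynomials are taken from~\cite{schl}.
The column operation in Lemma~\ref{det} is the classical way to estimate a resultant,
see~\cite{davsh}, and~\cite{poels} for more general determinants.
The case distinction in Lemma~\ref{poly}, with the same treatment of multiples of $P_{k}$, occurs in~\cite{royzelo}.
Vectors orthogonal to a polynomial $P$ and to $TP$ are used in~\cite{badbug},
where they come from Minkowski's first theorem.
Finally, the reduction of dimension in Lemma~\ref{vector} is a quadratic analogue of a device in~\cite[Section~2]{roycube}.

\section{Preparatory results} \label{prep}

From now on $n=3$, the number $\zeta$ is extremal, $P_{k}$ and $H_{k}$ are as in Theorem~\ref{roythm},
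and $\epsilon>0$ is arbitrary. Since $\rho=1+2\nu$, the estimates \eqref{eq:quadratic} give
\begin{equation} \label{eq:key}
|P_{k}(\zeta)|\asymp H_{k}^{-1}H_{k+1}^{-2}.
\end{equation}
Let $V$ be the space of real polynomials of degree at most three, identified with $\mathbb{R}^{4}$ via coefficients.
The quadratic polynomials $P_{k}$ and $P_{k+1}$ are irreducible in $\mathbb{Z}[T]$ and have different heights, so they are coprime.
Thus $AP_{k}+BP_{k+1}=0$ with $A,B$ of degree at most one forces $A=B=0$. In other words,
\begin{equation} \label{eq:basis}
P_{k},\ TP_{k},\ P_{k+1},\ TP_{k+1} \quad \text{form a basis of } V.
\end{equation}

\subsection{A determinant estimate}

For $k\geq 1$ and $j\in\{0,1\}$ consider the linear form
\[
D_{k,j}(R)=\det(R,\,P_{k},\,TP_{k},\,T^{j}P_{k+1}), \qquad R\in V,
\]
where the four polynomials are the rows. It has integer coefficients.
If we write $R=AP_{k}+(b_{0}+b_{1}T)P_{k+1}$ according to \eqref{eq:basis}, then
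$D_{k,0}(R)=\pm b_{1}\Delta$ and $D_{k,1}(R)=\pm b_{0}\Delta$, where $\Delta\neq 0$ is the determinant of the basis.
Hence neither form is identically zero, and
\begin{equation} \label{eq:kernel}
D_{k,0}(R)=D_{k,1}(R)=0 \quad \Longleftrightarrow \quad P_{k} \text{ divides } R.
\end{equation}

\begin{lemma} \label{det}
There is a constant $C=C(\zeta)>0$ such that for all $k,j$ and all $R\in V$
\[
|D_{k,j}(R)|\leq C\left(H_{k}^{2}H_{k+1}|R(\zeta)|+\frac{H(R)}{H_{k+1}}\right).
\]
\end{lemma}

\begin{proof}
For $i=1,2,3$, add $\zeta^{i}$ times the column of coefficients of $T^{i}$ to the column of constant terms.
That column now consists of the values of the four polynomials at $\zeta$. Expansion along it gives
\[
|D_{k,j}(R)|\ll H_{k}^{2}H_{k+1}|R(\zeta)|
+H(R)\left(H_{k}H_{k+1}|P_{k}(\zeta)|+H_{k}^{2}|P_{k+1}(\zeta)|\right).
\]
By \eqref{eq:key} and $H_{k}<H_{k+2}$, both terms in the bracket are $\ll H_{k+1}^{-1}$.
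\end{proof}

\subsection{Two lower bounds}

Put $c=1/(2C)$, with $C$ from Lemma~\ref{det}.

\begin{lemma} \label{poly}
Let $cH_{k}\leq X\leq cH_{k+1}$. Every non-zero $R\in\mathbb{Z}[T]$ of degree at most three
and height at most $X$ satisfies
\[
|R(\zeta)|\gg X^{-1-\epsilon}H_{k+1}^{-2}.
\]
\end{lemma}

\begin{proof}
Suppose that $P_{k}$ does not divide $R$. By \eqref{eq:kernel} one of the integers $D_{k,j}(R)$ is non-zero,
so Lemma~\ref{det} gives $1\leq CH_{k}^{2}H_{k+1}|R(\zeta)|+1/2$. Therefore
\begin{equation} \label{eq:coprime}
|R(\zeta)|\gg H_{k}^{-2}H_{k+1}^{-1}.
\end{equation}
This suffices, because $H_{k}^{2}\ll XH_{k+1}$ and $X\geq 1$.

Otherwise $R=AP_{k}$ with $A$ of degree at most one, and $A\in\mathbb{Z}[T]$ by Gauss's lemma.
In bounded degree the height of a product is $\asymp$ the product of the heights~\cite[Hilfssatz~3]{wirsing},
so $H(A)\ll X/H_{k}$. Now \eqref{eq:linear} and \eqref{eq:key} give
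\[
|R(\zeta)|=|A(\zeta)|\,|P_{k}(\zeta)|\gg (X/H_{k})^{-1-\epsilon}H_{k}^{-1}H_{k+1}^{-2}
\geq X^{-1-\epsilon}H_{k+1}^{-2}. \qedhere
\]
\end{proof}

\begin{lemma} \label{vector}
Let $k\geq 2$. Every non-zero $\underline{x}\in\mathbb{Z}^{4}$ with $L(\underline{x})\leq 1/(6H_{k})$ satisfies
\[
|x_{0}|^{1+\epsilon}L(\underline{x})\gg H_{k}^{2}.
\]
\end{lemma}

\begin{proof}
For $F=\sum f_{i}T^{i}\in V$ write $\langle \underline{x},F\rangle=\sum f_{i}x_{i}$. Then
\begin{equation} \label{eq:pairing}
|\langle \underline{x},F\rangle-x_{0}F(\zeta)|
=\Big|\sum_{i=1}^{3}f_{i}(x_{i}-\zeta^{i}x_{0})\Big|\leq 3H(F)L(\underline{x}).
\end{equation}
Since $\underline{x}$ cannot be orthogonal to a basis, \eqref{eq:basis} provides $m\in\{k-1,k\}$ for which the integer polynomial
\[
A(T)=\langle \underline{x},P_{m}\rangle\, T-\langle \underline{x},TP_{m}\rangle
\]
is non-zero. Note that $H_{m}\leq H_{k}\leq H_{m+1}$.
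The polynomial $F=(\zeta-T)P_{m}$ vanishes at $\zeta$ and has $\langle \underline{x},F\rangle=A(\zeta)$,
so \eqref{eq:pairing} gives
\[
|A(\zeta)|\ll H_{m}L(\underline{x}).
\]
For $F=P_{m}$ and $F=TP_{m}$ the right hand side of \eqref{eq:pairing} is at most $1/2$,
so $H(A)\leq (1+|\zeta|)\,|x_{0}P_{m}(\zeta)|+1/2$. As $H(A)\geq 1$, this and \eqref{eq:key} yield
\[
H(A)\ll |x_{0}P_{m}(\zeta)|\ll |x_{0}|H_{m}^{-1}H_{k}^{-2}.
\]
Inserting both bounds in \eqref{eq:linear}, we obtain
\[
1\ll H(A)^{1+\epsilon}|A(\zeta)|\ll |x_{0}|^{1+\epsilon}H_{k}^{-2}L(\underline{x}). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with $w_{3}$. Every large $X$ lies in some interval $[cH_{k},cH_{k+1}]$, and then $H_{k+1}\ll X^{\nu}$.
By Lemma~\ref{poly}, any solution of \eqref{eq:w} satisfies
\[
|R(\zeta)|\gg X^{-1-2\nu-\epsilon}=X^{-\rho-\epsilon}.
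\]
Since $\epsilon$ is arbitrary, $w_{3}(\zeta)\leq\rho$.
The polynomials $P_{k}$ show that $\rho\leq w_{2}(\zeta)\leq w_{3}(\zeta)$.

For the particular values $X=cH_{k+1}$ the same lemma gives $|R(\zeta)|\gg X^{-3-\epsilon}$.
Hence $\widehat{w}_{3}(\zeta)\leq 3$, with equality by \eqref{eq:dirichlet}.

Next let $0<\eta<\widehat{\lambda}_{3}(\zeta)$. For large $k$, define $X$ by $X^{\eta}=6H_{k}$
and take a solution $\underline{x}$ of \eqref{eq:lambda}. Lemma~\ref{vector} gives
\[
X^{1+\epsilon-\eta}\gg H_{k}^{2}\gg X^{2\eta}.
\]
Letting $k\to\infty$ we find $3\eta\leq 1+\epsilon$.
Hence $\widehat{\lambda}_{3}(\zeta)\leq 1/3$, again with equality by \eqref{eq:dirichlet}.

To bound $\lambda_{3}$ from above, consider any non-zero $\underline{x}\in\mathbb{Z}^{4}$
with $L(\underline{x})\leq 1/(6H_{2})$. As $\zeta$ is irrational, $L(\underline{x})>0$,
so there is a largest $k\geq 2$ with $L(\underline{x})\leq 1/(6H_{k})$.
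Then $L(\underline{x})^{-1}<6H_{k+1}\ll H_{k}^{\nu}$, and Lemma~\ref{vector} gives
\[
|x_{0}|^{1+\epsilon}\gg L(\underline{x})^{-1-2/\nu}=L(\underline{x})^{-\sqrt{5}}.
\]
Hence $\lambda_{3}(\zeta)\leq 1/\sqrt{5}$.

For the reverse inequality take the integers $x_{i}=D_{k,0}(T^{i})$, $0\leq i\leq 3$, which are not all zero.
We have $x_{i}-\zeta^{i}x_{0}=D_{k,0}(T^{i}-\zeta^{i})$. Thus Lemma~\ref{det},
applied to $R=1$ and to $R=T^{i}-\zeta^{i}$, gives
\[
|x_{0}|\ll H_{k}^{2}H_{k+1}\ll H_{k+1}^{1+2/\nu}=H_{k+1}^{\sqrt{5}}, \qquad L(\underline{x})\ll H_{k+1}^{-1}.
\]
For large $k$ we have $L(\underline{x})<1$, which forces $x_{0}\neq 0$.
Letting $k\to\infty$ we conclude that $\lambda_{3}(\zeta)\geq 1/\sqrt{5}$.
\end{proof}

\begin{remark}
The bound \eqref{eq:coprime} contains no $\epsilon$.
Used with $X=H(R)$, it gives $|R(\zeta)|\gg H(R)^{-2-\nu}$ for all $R\in\mathbb{Z}[T]$
of degree at most three that are divisible by no $P_{k}$.
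This extends the second estimate of~\cite[Theorem~5.2]{royzelo} to all extremal numbers.
Used with $X=cH_{k+1}$, it gives $|R(\zeta)|\gg X^{-\sqrt{5}}$ for all irreducible cubic $R$ of height at most $X$.
This removes the $\epsilon$ from the corresponding claim in~\cite[Theorem~2.2]{schl}.
\end{remark}

\begin{remark}
Section~\ref{prep} uses only \eqref{eq:linear} and a sequence of irreducible quadratic polynomials
of increasing heights with the property \eqref{eq:key}.
Let $\zeta$ be any transcendental real number with these properties, and suppose that
$\theta=\limsup_{k\to\infty} \log H_{k+1}/\log H_{k}$ is finite.
In the proof above we may replace $H_{k+1}\asymp H_{k}^{\nu}$ by $H_{k+1}\ll H_{k}^{\theta+\epsilon}$
for the upper bounds, and by $H_{k+1}\geq H_{k}^{\theta-\epsilon}$ along a subsequence for the lower bounds.
The result is
\[
w_{3}(\zeta)=w_{2}(\zeta)=1+2\theta, \qquad \lambda_{3}(\zeta)=\frac{\theta}{\theta+2}, \qquad
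\widehat{w}_{3}(\zeta)=3, \qquad \widehat{\lambda}_{3}(\zeta)=\frac{1}{3}.
\]
With $\sigma=1/\theta$, these are the formulas found for Sturmian continued fractions in~\cite[Theorem~2.1]{sturm}.
\end{remark}

\end{document}
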